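\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\open}{\mathrm{o}}
\newcommand{\closed}{\mathrm{c}}
\let\eps\varepsilon

\title{Graph limits in the asymptotic spectrum distance\\ via shifted rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\small
\centerline{\textbf{Abstract}}
\vspace{0.4em}
The Shannon capacity is unknown even for the seven-cycle. De Boer, Buys and Zuiddam proposed to study it by approximation, and introduced the asymptotic spectrum distance for this purpose. Their main theorem supplies the approximating sequences: the fraction graph $E_{p/q}$ converges to $E_{a/b}$ as $p/q$ decreases to $a/b$. Its proof combines a probabilistic covering lemma, a vertex removal lemma and a choice of neighbouring fractions.

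(1) We prove this theorem with one explicit map, which shifts and then rounds the coordinates of a point. The shift is found by the pigeonhole principle.

(2) The same map gives their theorems on irrational limit points, without continued fractions or asymptotic spectrum duality. It shows moreover that open and closed irrational circle graphs are asymptotically equivalent with only logarithmic overhead.

(3) By a separate short counting argument, we reprove that open and closed circle graphs are not equivalent.

\normalsize

\section{Introduction}\label{sec:intro}

How fast does the independence number of a graph grow under strong powers? Shannon \cite{Sha} arrived at this question from zero-error communication. Lov\'asz \cite{Lov} answered it for the five-cycle, and it is open for all longer odd cycles.

Zuiddam \cite{Zui}, using the theory of Strassen \cite{Str}, described the Shannon capacity as the pointwise minimum of a family of graph parameters, the asymptotic spectrum. De Boer, Buys and Zuiddam \cite{BBZ} turned this family into a distance, and showed that graphs admit non-trivial converging sequences in it. The fraction graphs that make up these sequences were studied further by Buys, Polak and Zuiddam \cite{BPZ}, and Vrana \cite{Vra26} has realized limits of Cauchy sequences in a completion of the semiring of graphs.

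In this paper we give elementary, self-contained proofs of the convergence theorems of \cite{BBZ}. In short:
\begin{itemize}
\item \textbf{Convergence from above.} If $s$ is slightly larger than $a/b$, then the $n$th power of the circle graph with parameter $s$ maps to $n+1$ disjoint copies of the $n$th power of $E_{a/b}$. The main theorem follows because $(n+1)^{1/n}\to1$. (Section~\ref{subsec:intro-conv})
\item \textbf{Irrational limit points.} The same map identifies circle graphs as limits of fraction graphs. A count of points in arcs determines their self-cohomomorphisms. (Section~\ref{subsec:intro-inf})
\end{itemize}

\subsection{Shannon capacity, distance and fraction graphs}

For vertices $u,v$ of a graph we write $u\simeq v$ if they are equal or adjacent. In a strong product $G\boxtimes H$, the relation $\simeq$ holds when it holds in each coordinate. A \emph{cohomomorphism} $G\to H$ is a map $f$ on vertices such that $f(u)\simeq f(v)$ implies $u\simeq v$. If one exists we write $G\leq H$, and if also $H\leq G$ the graphs are \emph{equivalent}. Let $E_m$ be the edgeless graph on $m$ vertices, $\alpha$ the independence number, and $\Theta(G)=\lim_k\alpha(G^{\boxtimes k})^{1/k}$ the Shannon capacity.

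The \emph{asymptotic spectrum} $\X$ consists of the non-negative real functions $F$ on finite graphs that are monotone for $\leq$, multiplicative for $\boxtimes$, additive for disjoint union, and have $F(E_m)=m$. Convergence of graphs refers to the \emph{asymptotic spectrum distance}
\[
d(G,H)=\sup_{F\in\X}|F(G)-F(H)|.
\]
Let $\|x\|_a$ denote the distance from $x$ to $a\ZZ$. For positive integers $a,b$, the \emph{fraction graph} $E_{a/b}$ has vertex set $\ZZ/a\ZZ$, with $u\simeq v$ when $\|u-v\|_a<b$. Thus $E_{m/1}=E_m$, and $E_{7/2}$ is the seven-cycle $C_7$.

\subsection{Converging sequences}\label{subsec:intro-conv}

Our main purpose is a simpler proof of the following theorem.

\begin{theorem}[{\cite[Theorems 1.1 and 3.7]{BBZ}}]\label{th:main}
Let $a/b\in\QQ_{\geq2}$.
\begin{enumerate}[\upshape(a)]
\item For $F\in\X\cup\{\alpha,\Theta\}$, the map $p/q\mapsto F(E_{p/q})$ is right-continuous at $a/b$.
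\item For every $\eps>0$ there is an $s>a/b$ such that $0\leq F(E_{p/q})-F(E_{a/b})<\eps$ for all $p/q\in[a/b,s]$ and all $F\in\X\cup\{\Theta\}$.
\item We have $d(E_{p_k/q_k},E_{a/b})\to0$ whenever $p_k/q_k\to a/b$ from above.
\end{enumerate}
\end{theorem}

The only earlier proof known to us is the original one, which has three ingredients. The first is a probabilistic covering lemma for vertex-transitive graphs \cite[Lemma~3.1]{Vra21}. Applied to all powers of a graph, it bounds in the limit the effect on $F$ of deleting a vertex. The second identifies a fraction graph minus a vertex with a smaller fraction graph, up to equivalence \cite[Lemma~6.6]{HN}. The third is a sequence of solutions of $pb-qa=1$, to which the first two are applied. We replace all three by Lemma~\ref{lem:shift}, whose proof is one paragraph. The lemma also covers irrational points, for which \cite{BBZ} uses continued fractions in addition.

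\begin{theorem}[{\cite[Theorems 1.2 and 3.14]{BBZ}}]\label{th:irr}
Let $r>2$ be irrational.
\begin{enumerate}[\upshape(a)]
\item For $F\in\X\cup\{\alpha,\Theta\}$, the numbers $\sup_{p/q<r}F(E_{p/q})$ and $\inf_{p/q>r}F(E_{p/q})$ have a common value $\tilde F(r)$. The resulting extension of $p/q\mapsto F(E_{p/q})$ to $\RR_{\geq2}$ is continuous at $r$.
\item As $p/q\to r$, we have $F(E_{p/q})\to\tilde F(r)$ uniformly in $F\in\X$.
\item The sequence $E_{p_k/q_k}$ is Cauchy whenever $p_k/q_k\to r$.
\end{enumerate}
\end{theorem}

The tools in Lemma~\ref{lem:shift} have a history. That one of $n+1$ diagonal shifts keeps a point of $\RR^n$ away from the walls of a grid is a known device in algorithms; see Chan \cite{Cha} and, in essentially the form used here, Hoza and Klivans \cite[Section~2.1]{HK}. Recording a choice of symmetry in an edgeless factor is also how the covering lemma in \cite{Vra21} produces a cohomomorphism. Polak and Schrijver \cite{PS} used a single shift, followed by rounding, to construct an independent set in $C_7^{\boxtimes5}$. What we add is that the diagonal shifts alone give the convergence theorems.

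\subsection{Circle graphs as limit points}\label{subsec:intro-inf}

For real $r>0$, the \emph{open} and \emph{closed circle graphs} $E_r^\open$ and $E_r^\closed$ have vertex set $\RR/\ZZ$, with $x\simeq y$ when $\|x-y\|_1<1/r$ and $\|x-y\|_1\leq1/r$, respectively. Define $\X_\infty$ like $\X$, but on all graphs that have at most continuum many vertices and can be covered by finitely many cliques. For such graphs the distance is the supremum over $\X_\infty$.

\begin{theorem}\label{th:limit}
Let $r>2$ be irrational.
\begin{enumerate}[\upshape(a)]
\item Every $F\in\X_\infty$ has $F(E_r^\closed)=F(E_r^\open)=\sup_{p/q<r}F(E_{p/q})=\inf_{p/q>r}F(E_{p/q})$.
\item We have $E_{p_k/q_k}\to E_r^\open$ whenever $p_k/q_k\to r$.
\item For all $n\geq1$ we have $(E_r^\closed)^{\boxtimes n}\leq(E_r^\open)^{\boxtimes n}\leq(E_r^\closed)^{\boxtimes(n+\lceil\log_2(n+1)\rceil)}$.
\end{enumerate}
\end{theorem}

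This sharpens \cite[Theorem~4.11]{BBZ}, where (c) is obtained from duality with an unspecified $o(n)$ in place of the logarithm. The overhead cannot be omitted altogether:

\begin{theorem}[{\cite[Section 5]{BBZ}}]\label{th:noneq}
For no real $r\geq2$ are $E_r^\open$ and $E_r^\closed$ equivalent.
\end{theorem}

As in \cite{BBZ}, the irrational case comes from showing that self-cohomomorphisms are isometries. There this is done using cores, convex-round graphs, continued fractions and the degree of a circle map. We instead read off distances from the overlap of non-neighbourhoods.

\subsection{Paper overview}

Section~\ref{sec:basic} contains standard facts, with proofs. In Section~\ref{sec:conv} we prove Theorems~\ref{th:main} and~\ref{th:irr}, and in Section~\ref{sec:limit} Theorem~\ref{th:limit}. Section~\ref{sec:noneq}, on which nothing else depends, proves Theorem~\ref{th:noneq}. Section~\ref{sec:disc} compares rates of convergence and lists open problems. We do not treat the computational results of \cite[Section~6]{BBZ}.

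\section{Basic properties of fraction graphs and circle graphs}\label{sec:basic}

To compare $E_r^\open$ with $E_{a/b}$ we rescale its vertex set to $\RR/a\ZZ$, so that $x\simeq y$ means $\|x-y\|_a<a/r$. A point $x\in\RR/a\ZZ$ has an integer part $\lfloor x\rfloor\in\ZZ/a\ZZ$ and a fractional part $\{x\}\in[0,1)$. By the triangle inequality,
\begin{equation}\label{eq:round}
\lfloor x\rfloor\simeq\lfloor y\rfloor\text{ in }E_{a/b}
\quad\Longrightarrow\quad
\|x-y\|_a\leq b-1+|\{x\}-\{y\}|.
\end{equation}

\begin{lemma}\label{lem:order}
The graph $E_{a/b}$ is equivalent to $E_{a/b}^\open$. For $r<s$ we have $E_r^\closed\leq E_r^\open\leq E_s^\closed$. In particular, $a/b\leq p/q\leq s$ implies $E_{a/b}\leq E_{p/q}\leq E_s^\open$.
\end{lemma}
\begin{proof}
The inclusion $\ZZ/a\ZZ\subseteq\RR/a\ZZ$ is a cohomomorphism $E_{a/b}\to E_{a/b}^\open$. By \eqref{eq:round}, $x\mapsto\lfloor x\rfloor$ is one in the other direction. For the second claim use the identity map.
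\end{proof}

Every $F\in\X\cup\X_\infty\cup\{\Theta\}$ is monotone and satisfies
\begin{equation}\label{eq:F}
F(E_m)=m,\qquad F(E_m\boxtimes G^{\boxtimes n})=mF(G)^n.
\end{equation}
For $\X$ and $\X_\infty$ this is part of the definition. For $\Theta$ it follows by taking powers, since $\alpha$ is monotone and $\alpha(E_m\boxtimes H)=m\,\alpha(H)$.

Finally, $\alpha(E_{p/q})=\alpha(E_{p/q}^\open)=\lfloor p/q\rfloor$ for $p/q\geq2$, because $m\geq2$ points fit on $\RR/\ZZ$ at mutual distance at least $q/p$ exactly when $mq/p\leq1$. This settles the case $F=\alpha$ of Theorems~\ref{th:main} and~\ref{th:irr}.

\section{Converging sequences from shifted rounding}\label{sec:conv}

For $s>a/b$, rounding down is no longer a cohomomorphism $E_s^\open\to E_{a/b}$. However, if $s$ is close to $a/b$, then by \eqref{eq:round} it only fails on pairs in which some fractional part is close to~$1$. We shift to avoid such fractional parts.

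\subsection{The shifted rounding map}

\begin{lemma}\label{lem:shift}
Let $a,b,n$ be positive integers, $\delta=1/(n+1)$ and $s=a/(b-\delta)$. Then
\[
(E_s^\open)^{\boxtimes n}\leq E_{n+1}\boxtimes E_{a/b}^{\boxtimes n}.
\]
\end{lemma}
\begin{proof}
Label the vertices of $E_{n+1}$ by $T=\{0,\delta,\ldots,n\delta\}$, and let $x\in(\RR/a\ZZ)^n$. For each coordinate $i$, exactly one $t\in T$ has $\{x_i+t\}\geq1-\delta$. There are $n$ coordinates and $n+1$ shifts, so some $t\in T$ has $\{x_i+t\}<1-\delta$ for all $i$. Take the least such $t$ and put
\[
f(x)=\bigl(t,\lfloor x_1+t\rfloor,\ldots,\lfloor x_n+t\rfloor\bigr).
\]
Suppose $f(x)\simeq f(y)$. Then $x$ and $y$ have the same shift $t$, as $E_{n+1}$ is edgeless. For every $i$, applying \eqref{eq:round} to $x_i+t$ and $y_i+t$ gives
\[
\|x_i-y_i\|_a<(b-1)+(1-\delta)=a/s.
\]
Hence $x\simeq y$.
\end{proof}

For the seven-cycle, for instance, this says that $E_{(7n+7)/(2n+1)}^{\boxtimes n}\leq E_{n+1}\boxtimes C_7^{\boxtimes n}$.

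\begin{corollary}\label{cor:window}
Let $a,b,n,s$ be as in Lemma~\ref{lem:shift}. Let $F\in\X\cup\X_\infty\cup\{\Theta\}$, and let $G$ be a graph in the domain of $F$ with $E_{a/b}\leq G\leq E_s^\open$. Then
\[
0\leq F(G)-F(E_{a/b})\leq\lceil a/b\rceil\bigl((n+1)^{1/n}-1\bigr).
\]
\end{corollary}
\begin{proof}
Composing cohomomorphisms gives $G^{\boxtimes n}\leq E_{n+1}\boxtimes E_{a/b}^{\boxtimes n}$, and both sides are in the domain of $F$. By \eqref{eq:F} we get $F(E_{a/b})\leq F(G)\leq(n+1)^{1/n}F(E_{a/b})$. Moreover $F(E_{a/b})\leq\lceil a/b\rceil$, since $E_{a/b}\leq E_{\lceil a/b\rceil}$.
\end{proof}

\subsection{Convergence from above at rational points}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Given $\eps>0$, choose $n$ such that the bound in Corollary~\ref{cor:window} is less than $\eps$. The corresponding $s$ is larger than $a/b$ and does not depend on $F$. By Lemma~\ref{lem:order}, the corollary applies to $G=E_{p/q}$ for all $p/q\in[a/b,s]$. This is (b), and (a) and (c) follow.
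\end{proof}

\subsection{Cauchy sequences at irrational points}

Let $r>2$ be irrational, $n\geq1$ and $\delta=1/(n+1)$. The positive multiples of an irrational number are dense modulo $1$, so $\{a/r\}>1-\delta$ for some integer $a\geq1$. With $b=\lceil a/r\rceil$ we have $b-\delta<a/r<b$, that is,
\begin{equation}\label{eq:window}
a/b<r<s,\qquad\text{where } s=a/(b-\delta).
\end{equation}
For these $a,b$ the bound in Corollary~\ref{cor:window} is at most $\eps_n=\lceil r\rceil((n+1)^{1/n}-1)$, which tends to $0$.

\begin{proof}[Proof of Theorem~\ref{th:irr}]
Let $F\in\X\cup\{\Theta\}$ and take $a,b,s$ as in \eqref{eq:window}. By Corollary~\ref{cor:window}, all values $F(E_{p/q})$ with $p/q\in[a/b,s]$ lie in the interval
\[
J=[F(E_{a/b}),\,F(E_{a/b})+\eps_n].
\]
By monotonicity, so do $\sup_{p/q<r'}F(E_{p/q})$ and $\inf_{p/q>r'}F(E_{p/q})$ for every $r'\in(a/b,s)$. The neighbourhood $(a/b,s)$ of $r$ and the length $\eps_n$ of $J$ do not depend on $F$. Since $\eps_n\to0$, all three claims follow.
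\end{proof}

\begin{remark}
As observed in \cite{BBZ}, these sequences are non-trivial. The fractional clique covering number belongs to $\X$ \cite{Zui} and equals $p/q$ on $E_{p/q}$ for $p/q\geq2$ \cite[Corollaries~6.20 and~6.24]{HN}, so different fractions give graphs at positive distance. It is rational on every finite graph, so the sequences of Theorem~\ref{th:irr} have no finite limit.
\end{remark}

\section{Circle graphs as limit points}\label{sec:limit}

Corollary~\ref{cor:window} allows $G$ to be infinite, so the missing limits require no new construction.

\begin{proof}[Proof of Theorem~\ref{th:limit}]
Let $n\geq1$ and take $a,b,s$ as in \eqref{eq:window}. Lemma~\ref{lem:order} gives
\[
E_{a/b}\leq E_r^\closed\leq E_r^\open\leq E_s^\open.
\]
By Corollary~\ref{cor:window}, for each $F\in\X_\infty$ a single interval of length $\eps_n$ contains $F(E_r^\closed)$, $F(E_r^\open)$ and all $F(E_{p/q})$ with $p/q\in[a/b,s]$. This proves (a) and (b).

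For (c), let $k=\lceil\log_2(n+1)\rceil$. Since $r>2$ we have $E_{n+1}\leq E_2^{\boxtimes k}\leq(E_r^\closed)^{\boxtimes k}$. Hence Lemma~\ref{lem:shift} gives
\[
(E_r^\closed)^{\boxtimes n}\leq(E_r^\open)^{\boxtimes n}\leq E_{n+1}\boxtimes E_{a/b}^{\boxtimes n}\leq(E_r^\closed)^{\boxtimes(n+k)}.\qedhere
\]
\end{proof}

\section{Non-equivalence by counting points in arcs}\label{sec:noneq}

In this section the circle is $\RR/\ZZ$. We write $\|x\|=\|x\|_1$ and $\theta=1/r$, and $|U|$ for the total length of a finite union of arcs $U$. We first show that, for irrational $r$, a cohomomorphism cannot concentrate points in an arc. We then deduce that it is an isometry.

\subsection{Cohomomorphisms of irrational circle graphs}

The following bound is the counting step in Katona's cycle method \cite{Kat}.

\begin{lemma}\label{lem:clique}
If $a\geq2b$, then every clique of $E_{a/b}$ has at most $b$ vertices.
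\end{lemma}
\begin{proof}
We may assume that the clique contains $0$. The neighbours of $0$ split into the $b-1$ non-adjacent pairs $\{j,j-b\}$ with $0<j<b$.
\end{proof}

Next we lay arcs of irrational length end to end. For homeomorphisms this is a familiar argument; compare \cite[Lemma~3]{SZ}.

\begin{lemma}\label{lem:spread}
Let $r>2$ be irrational and let $f:E_r^\closed\to E_r^\open$ be a cohomomorphism. If $A$ and $U$ are finite unions of arcs with $f(A)\subseteq U$, then $|A|\leq|U|$.
\end{lemma}
\begin{proof}
For a set $I$, let $\mu_N(I)$ be the proportion of $j\in\{0,\ldots,N-1\}$ with $f(j/N)\in I$. The proportion with $j/N\in A$ tends to $|A|$, so $|A|\leq\limsup_N\mu_N(U)$. Splitting $U$ into disjoint arcs, it suffices to show that $\limsup_N\mu_N(I)\leq|I|$ for every arc $I$ of length less than $1$.

The points $j/N$ induce in $E_r^\closed$ the graph $E_{N/b}$ with $b=\lfloor\theta N\rfloor+1$, and $N\geq2b$ for large $N$. An arc $[z,z+\theta)$ is a clique of $E_r^\open$, so its preimage is a clique of $E_r^\closed$. By Lemma~\ref{lem:clique},
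\[
\mu_N([z,z+\theta))\leq\theta+1/N\qquad\text{for all }z.
\]
Now $k$ consecutive arcs of this kind, starting at $z$, cover the circle $\lfloor k\theta\rfloor$ times and the arc $[z,z+\{k\theta\})$ once more. Adding the $k$ inequalities gives
\[
\mu_N([z,z+\{k\theta\}))\leq\{k\theta\}+k/N.
\]
Let $N\to\infty$ with $k$ fixed. The numbers $\{k\theta\}$ are dense in $[0,1]$, so $I$ lies in arcs $[z,z+\{k\theta\})$ of length arbitrarily close to $|I|$. The claim follows.
\end{proof}

The identity is a cohomomorphism $E_r^\closed\to E_r^\open$. The next theorem therefore applies to all cohomomorphisms from either circle graph to either circle graph, and recovers \cite[Theorem~5.6]{BBZ}.

\begin{theorem}\label{th:rigid}
For irrational $r>2$, every cohomomorphism $f:E_r^\closed\to E_r^\open$ is of the form $x\mapsto c+x$ or $x\mapsto c-x$.
\end{theorem}
\begin{proof}
Let $A_x=\{w:\|w-x\|>\theta\}$ and $B_x=\{w:\|w-x\|\geq\theta\}$. These are arcs of length $1-2\theta$ centred at $x+1/2$, and $f(A_x)\subseteq B_{f(x)}$. Lemma~\ref{lem:spread} gives
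\[
|A_x\cup A_y|\leq|B_{f(x)}\cup B_{f(y)}|,\qquad
|A_x\cap A_y|\leq|B_{f(x)}\cap B_{f(y)}|.
\]
The left sides add up to $2(1-2\theta)$, and so do the right sides. Thus both are equalities. With $\gamma=\min\{2\theta,1-2\theta\}>0$ we have, for all $u,v$,
\[
|A_u\cup A_v|=|B_u\cup B_v|=1-2\theta+\min\{\|u-v\|,\gamma\}.
\]
Hence $\|f(x)-f(y)\|=\|x-y\|$ whenever $\|x-y\|<\gamma$. On each open arc of length $\gamma/2\leq1/4$, the map $f$ is therefore an isometric embedding into a half-circle, so it has the form $c\pm x$. On overlapping arcs these formulas agree, so one formula holds everywhere.
\end{proof}

\subsection{Open versus closed circle graphs}

\begin{proof}[Proof of Theorem~\ref{th:noneq}]
Suppose that $E_r^\open\leq E_r^\closed$. If $r$ is irrational, the cohomomorphism is an isometry by Theorem~\ref{th:rigid}. It then sends the non-adjacent pair $0,\theta$ to an adjacent pair, a contradiction.

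If $r=p/q$, then Lemma~\ref{lem:order} gives a cohomomorphism $g:E_{p/q}\to E_r^\closed$. Consider the $p$ closed arcs $[g(u),g(u)+\theta]$. The arcs through any one point come from a clique of $E_{p/q}$, so there are at most $q$ of them by Lemma~\ref{lem:clique}. Their total length is $q$, so all but finitely many points are covered exactly $q$ times. But $g(0)$ lies in the $q$ arcs that cover the points just before it, and also in the arc that starts there. This is again a contradiction.
\end{proof}

\section{Discussion and open problems}\label{sec:disc}

Theorems~\ref{th:main} and~\ref{th:irr} do not specify a rate of convergence, and the two proofs give different rates. If $pb-qa=1$, then $p/q=a/(b-1/p)$, and Lemma~\ref{lem:shift} with $n=p-1$ bounds $F(E_{p/q})/F(E_{a/b})$ by $p^{1/(p-1)}=1+O(p^{-1}\log p)$. The intermediate estimate \cite[Theorem~3.6]{BBZ} gives $p/(p-1)$, whose error term is smaller by a logarithmic factor. In exchange, our bound comes from an explicit map at one finite power, which is what yields Theorem~\ref{th:limit}(c).

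\begin{problem}
For irrational $r>2$, is there a constant $k$ such that $(E_r^\open)^{\boxtimes n}\leq(E_r^\closed)^{\boxtimes(n+k)}$ for all $n$?
\end{problem}

Shifted rounding also shows where rational and irrational points differ. For $r=p/q$, a positive value of $b-a/r$ is at least $1/p$, so \eqref{eq:window} has no solution once $n+1\geq p$. Our argument therefore does not decide whether fraction graphs converge from below at rational points, which is \cite[Problem~7.1]{BBZ}.

\end{document}
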